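\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\hg}{\hat g}

\title[Dihedral Rigidity for Initial Data Sets]
{Dihedral Rigidity for Initial Data Sets with Untrapped Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Combining Bi's smoothing of convex polytopes with Jang's equation, we prove the spacetime version of Gromov's dihedral rigidity conjecture for every convex polytope of dimension at least three. The faces are only assumed to be weakly untrapped, and we find all data that satisfy the hypotheses.
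\end{abstract}

\maketitle

\section{Introduction}

The spacetime version of Gromov's dihedral rigidity conjecture~\cite{Gromov} concerns initial data \((g,k)\) on a convex polytope. It asks whether such data must come from Minkowski space when the dominant energy condition holds, the faces satisfy a mean convexity condition, and no dihedral angle exceeds its Euclidean value. This is a quasi-local form of the rigidity statement in the positive energy theorem.

The case \(k=0\) is Gromov's original conjecture. It was studied with minimal surfaces by Li~\cite{Li}, with index theory on polyhedra by Wang, Xie, and Yu~\cite{WangXieYu,WangXieYuThree}, and with smooth approximation by Brendle~\cite{Brendle} and Brendle--Wang~\cite{BrendleWang}. Bi~\cite{Bi} recently carried the last method through with no restriction on the angles. Less is known when \(k\neq0\). Tsang~\cite{Tsang} formulated and proved a spacetime statement for three-dimensional cubes. B\"ar, Brendle, Chow, and Hanke~\cite{BBCH} and Chai and Wan~\cite{ChaiWan} treated general polytopes under Brendle's matching angle hypothesis, which requires from the outset that the angles equal the Euclidean ones. In these works the condition on a face with unit normal \(\nu\) is
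\begin{equation}\label{eq:old-condition}
H\geq\bigl|k(\nu,\cdot)-(\tr_gk)\,g(\nu,\cdot)\bigr|_g
\end{equation}
or a tilted variant of it. Such conditions involve the tangential part of \(k(\nu,\cdot)\), and so they depend on the spacelike hypersurface chosen to span the boundary.

In this paper, we remove the matching angle hypothesis. At the same time we weaken \eqref{eq:old-condition} to \(H\geq|\tr_Fk|\), where \(\tr_F\) is the trace over the face. This inequality says that both outward null expansions of the face are nonnegative, and it depends only on the position of the face in spacetime. We do not consider the tilted conditions.

To state the result, let \(P=\bigcap_a\{u_a\leq0\}\) be a compact convex polytope in \(\R^n\) with nonempty interior. Here there is one affine function \(u_a\) for each facet \(F_a=P\cap\{u_a=0\}\), and its Euclidean gradient \(N_a\) is a unit vector. Let \(Z\) be the union of the faces of codimension two, and put
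\[
d=\min_a(-u_a),\qquad U_r=\{x\in P:d(x)<r\}.
\]
A \emph{spin fill-in} of \(P\) is a compact connected space \(M\) that contains a thin collar \(U_{r_0}\) as an open subset, such that \(M\setminus\partial P\) is a smooth spin manifold without boundary extending \(U_{r_0}\setminus\partial P\). The main example is \(M=P\), for which the spin condition is automatic. Smooth tensors on \(M\) are required to extend smoothly across \(\partial P\).

Given a smooth metric \(g\) and a smooth symmetric \(2\)-tensor \(k\) on \(M\), set
\[
\mu=\tfrac12\bigl(R_g+(\tr_gk)^2-|k|_g^2\bigr),\qquad J=\Div_gk-d(\tr_gk).
\]
Let \(\nu_a\) be the outward \(g\)-unit normal of \(F_a\) and \(H_{F_a}=\Div_{F_a}\nu_a\) its mean curvature. Along a codimension-two face \(F_a\cap F_b\), we denote by \(\theta^g_{ab}\) and \(\theta_{ab}\) the interior dihedral angles for \(g\) and for the Euclidean metric.

\begin{theorem}\label{thm:main}
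Let \(n\geq3\), and let \((g,k)\) be smooth initial data on a spin fill-in \(M\) of \(P\). Assume that
\begin{enumerate}
\item[(i)] \(\mu\geq|J|_g\) on \(M\);
\item[(ii)] \(H_{F_a}\geq|\tr_{F_a}k|\) on every facet;
\item[(iii)] \(\theta^g_{ab}\leq\theta_{ab}\) on every face of codimension two.
\end{enumerate}
Then there is an isometric embedding \((t,X):(M,g)\to\R^{1,n}\) with second fundamental form \(k\) such that \(t=0\) on \(\partial P\). The map \(X\) is a diffeomorphism onto a convex polytope \(P'\subset\R^n\), and \(X(F_a)\) is the facet of \(P'\) with outward normal \(N_a\). In particular, \(\mu\), \(J\), \(H_{F_a}\), and \(\tr_{F_a}k\) all vanish, and \(\langle\nu_a,\nu_b\rangle_g=\langle N_a,N_b\rangle\) on \(F_a\cap F_b\).
\end{theorem}

Conversely, every smooth spacelike graph over such a polytope \(P'\) with zero boundary values satisfies (i)--(iii). It satisfies \eqref{eq:old-condition} only if it is tangent to \(\{t=0\}\) along its whole boundary. Moreover, (ii) cannot be relaxed to \(H_{F_a}\geq c\,|\tr_{F_a}k|\) for any \(c<1\). To see this, take \(P\) inside the open unit ball and containing the concentric ball of radius \(c\). Let \(g\) be the Poincar\'e metric and \(k=g\). Then \(\mu=0\), \(J=0\), the angles are Euclidean, and \(H_{F_a}\geq c(n-1)\), while \(\tr_{F_a}k=n-1\).

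The proof rests on Bi's construction of smooth hypersurfaces \(\Sigma_\lambda\) near \(\partial P\) and of maps \(\eta_\lambda:\Sigma_\lambda\to\mathbb S^{n-1}\) whose differential is bounded by the mean curvature, up to an error that is small as a quadratic form. We observe that this estimate survives a Jang deformation with zero boundary values, provided that the Jang graphs have uniformly bounded slope near \(\partial P\). The main new step is to prove this bound from the non-strict inequality (ii). The Jang deformation is due to Schoen and Yau~\cite{SchoenYau}. Its boundary term was used by Yau~\cite{Yau} and Liu--Yau~\cite{LiuYau}, and together with spinors by Raulot~\cite{Raulot}. As in Brendle--Wang~\cite{BrendleWangSpacetime}, we keep the capillarity term in Jang's equation and shield the region where it is large. We do the shielding with a potential of the kind used by Cecchini and Zeidler~\cite{CecchiniZeidler}. No analysis of blow-up is then needed, and the dimension is unrestricted.

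\section{Jang graphs over smooth inner approximations}

From now on we assume (i)--(iii). In this section we solve a regularized Jang equation on smooth domains \(M_\lambda\) that exhaust the interior of \(M\), with estimates near \(\partial P\) that are uniform in \(\lambda\). The letters \(C\) and \(c\) denote positive constants that may depend on \((P,M,g,k)\), but not on the parameters \(\lambda\) and \(\tau\) below. The symbol \(\dist\) always means Euclidean distance.

\subsection{The domains \texorpdfstring{\(M_\lambda\)}{M\_lambda}}

We shall use the elementary inequality
\begin{equation}\label{eq:hoffman}
\dist(x,F_a)\leq C|u_a(x)|\qquad(x\in P);
\end{equation}
see \cite[Lemma~2.1]{Bi}. We write \(\|\cdot\|_{\tr}\) for the sum of the singular values of a linear map. The next statement collects \cite[Lemmas~2.2, 2.7, and~3.4]{Bi} and the mean curvature bound at the start of \cite[Section~3.2]{Bi}. Their proofs use no assumption on scalar curvature.

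\begin{proposition}[Bi]\label{prop:bi}
Let \(g\) be a smooth metric near \(P\) that satisfies \(H_{F_a}\geq0\) and \textup{(iii)}. For large \(\lambda\) there are smooth compact convex domains \(P_\lambda\), with boundary \(\Sigma_\lambda\), and smooth maps \(\eta_\lambda:\Sigma_\lambda\to\mathbb S^{n-1}\) of degree one, with the following properties.
\begin{enumerate}
\item[(a)] One has \(\{d\geq2/\lambda\}\subset P_\lambda\subset P\). The radial projections \(\partial P\to\Sigma_\lambda\) from a fixed interior point are uniformly bi-Lipschitz.
\item[(b)] If \(V\) is relatively compact in the relative interior of \(F_a\), then for large \(\lambda\) the hypersurface \(\Sigma_\lambda\) coincides with \(F_a\) in a fixed neighborhood of \(\overline V\), and \(\eta_\lambda=N_a\) on \(V\).
\item[(c)] The \(g\)-mean curvature \(H\) of \(\Sigma_\lambda\) satisfies \(H\geq-C\).
\item[(d)] There are numbers \(\varepsilon_\lambda\to0\) such that
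\[
\int_{\Sigma_\lambda}\bigl(\|d\eta_\lambda\|_{\tr}-H\bigr)_+\varphi^2\leq\varepsilon_\lambda\|\varphi\|^2_{W^{1,2}(P_\lambda)}
\qquad\text{for all }\varphi\in W^{1,2}(P_\lambda).
\]
\end{enumerate}
\end{proposition}

After decreasing \(r_0\), we extend \(g\) from \(U_{r_0}\) to a metric near \(P\) and apply the proposition to this extension. Put \(M_\lambda=M\setminus(P\setminus P_\lambda)\). This is a compact connected spin manifold with smooth boundary \(\Sigma_\lambda\).

Call a point of \(\Sigma_\lambda\) \emph{flat} if, near that point, \(\Sigma_\lambda\) coincides with some \(F_a\) and \(\eta_\lambda=N_a\). Let \(B_\lambda\) be the set of points that are not flat, and define
\[
V_\lambda=\bigl(\|d\eta_\lambda\|_{\tr}-H\bigr)_++\mathbf 1_{B_\lambda}+\lambda^{-1}\qquad\text{on }\Sigma_\lambda.
\]

\begin{lemma}\label{lem:form-small}
For each \(r\in(0,r_0)\) there are numbers \(\varepsilon_\lambda\to0\) such that
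\[
\int_{\Sigma_\lambda}V_\lambda\varphi^2\leq\varepsilon_\lambda\|\varphi\|^2_{W^{1,2}(U_r\cap P_\lambda)}
\qquad\text{for all }\varphi\in W^{1,2}(U_r\cap P_\lambda).
\]
\end{lemma}

\begin{proof}
Multiplying \(\varphi\) by a fixed cutoff function that is supported in \(U_r\) and equals \(1\) near \(\partial P\), we may work with the norm of \(W^{1,2}(P_\lambda)\). The first term of \(V_\lambda\) is then covered by (d). By (a) and (b), the area of \(B_\lambda\) tends to zero, so the other two terms tend to zero in \(L^{n-1}(\Sigma_\lambda)\). The convex domains \(P_\lambda\) are uniformly bi-Lipschitz to a ball. Hence the trace maps \(W^{1,2}(P_\lambda)\to L^{2(n-1)/(n-2)}(\Sigma_\lambda)\) are uniformly bounded, and H\"older's inequality finishes the proof.
\end{proof}

\subsection{Barriers near the faces}

In the rest of this section, norms and covariant derivatives refer to \(g\) unless indicated otherwise. For a function \(f\), set
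\[
W=\sqrt{1+|df|^2},\qquad \hg=g+df\otimes df,\qquad h=\frac{\nabla^2f}{W},
\]
and let
\[
\mathcal Q[f]=\tr_{\hg}(h-k)=\Bigl(g^{ij}-\frac{f^if^j}{W^2}\Bigr)\Bigl(\frac{\nabla_i\nabla_jf}{W}-k_{ij}\Bigr)
\]
be Jang's operator. For \(\tau>0\) we study the problem
\begin{equation}\label{eq:jang}
\mathcal Q[f]=\tau f\quad\text{in }M_\lambda,\qquad f=0\quad\text{on }\Sigma_\lambda.
\end{equation}
The a priori estimates below use only (ii) and a bound for the \(C^1\)-norm of \(k\). They therefore hold, with the same constants, when \(k\) is replaced by \(\kappa k\) with \(|\kappa|\leq1\). Replacing \((f,k)\) by \((-f,-k)\) preserves \eqref{eq:jang}, so an upper bound for \(f\) also gives a lower bound.

We need two simple facts. First, suppose that \(f\) solves \eqref{eq:jang} and that \(\bar f\geq0\) satisfies \(\mathcal Q[\bar f]<0\). Then \(f-\bar f\) has no positive interior local maximum, since at such a point we would have \(0<\tau f=\mathcal Q[f]\leq\mathcal Q[\bar f]\).

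Second, let \(w\) be a function with \(dw\neq0\), and put
\[
\Theta[w]=\tr_{\ker dw}\Bigl(\frac{\nabla^2w}{|dw|}-k\Bigr).
\]
If \(\bar f=\phi(w)\) with \(\phi'>0\), and \(W\) is formed from \(\bar f\), then
\begin{equation}\label{eq:composition}
\Bigl|\mathcal Q[\bar f]-\Theta[w]-\frac{\phi''|dw|^2}{W^3}\Bigr|\leq\frac{C(n)}{W^2}\Bigl(\frac{|\nabla^2w|}{|dw|}+|k|\Bigr).
\end{equation}
Indeed, with \(m=\nabla w/|dw|\), the inverse of \(g+d\bar f\otimes d\bar f\) is \((g^{-1}-m\otimes m)+W^{-2}m\otimes m\), and \(0\leq1-\phi'|dw|/W\leq W^{-2}\).

The usual barrier for Jang's equation requires a strictly untrapped boundary. We get around this by bending each facet into a strictly untrapped hypersurface, which is possible because a facet carries a function without critical points.

\begin{lemma}\label{lem:first-barrier}
There are \(r_1\in(0,r_0)\) and \(C_1>0\) such that, for large \(\lambda\) and all \(\tau>0\), every smooth solution of \eqref{eq:jang} satisfies \(|f|\leq C_1d\) on \(U_{r_1}\cap P_\lambda\).
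\end{lemma}

\begin{proof}
Fix \(a\) and put \(z=-u_a\). On \(F_a\), hypothesis (ii) gives \(\Theta[z]=-H_{F_a}-\tr_{F_a}k\leq0\). By \eqref{eq:hoffman}, it follows that \(\Theta[z]\leq Cz\) at all points of \(P\) where \(z\) is small.

Choose a linear function \(y\) such that \(dy\) and \(dz\) are independent, and set \(w=ze^{-Ky}\) with \(K\geq1\). Then \(e^{Ky}dw=dz-Kz\,dy\). On \(\ker dw\) we have \(dz=Kz\,dy\), and therefore
\[
e^{Ky}\nabla^2w=\nabla^2z-Kz\nabla^2y-K^2z\,dy\otimes dy\qquad\text{on }\ker dw.
\]
Where \(Kz\) is small, \(\ker dw\) differs from \(\ker dz\) by \(O(Kz)\), and the restriction of \(dy\) to it has norm at least \(c\). Thus
\[
\Theta[w]\leq\Theta[z]+CKz-cK^2z\leq(C+CK-cK^2)z,
\]
with constants independent of \(K\). We fix \(K\) so large that the right-hand side is at most \(-z\). We obtain \(w_0,c_1>0\) such that
\[
\Theta[w]\leq-c_1w\qquad\text{on }P\cap\{w\leq w_0\}\subset U_{r_0}.
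\]
On this set \(|dw|\) is bounded above and below by positive constants, and \(\nabla^2w\) is bounded.

For \(\epsilon\in(0,1)\) and \(t\geq0\), let \(\zeta(t)=\arctan(\epsilon t-2)+\arctan2\). This function is bounded, \(\zeta(0)=0\), and \(0<\zeta'\leq1\). For small \(\delta>0\), define \(\bar f=\phi(w)\geq0\) on \(P\cap\{w<\delta\sup\zeta\}\) by
\[
w=\delta\,\zeta(\bar f).
\]
Then \(\phi'=1/(\delta\zeta')\geq1/\delta\) and \(\phi''=-\delta\zeta''(\phi')^3\). If \(\delta\) is small, then \(\phi'|dw|\geq1\). Hence \(\beta=(\phi')^3|dw|^2W^{-3}\) lies in an interval \([\beta_0,\beta_1]\subset(0,\infty)\) that does not depend on \(\epsilon\) or \(\delta\). By \eqref{eq:composition},
\[
\mathcal Q[\bar f]\leq-\delta\bigl(c_1\zeta+\beta\zeta''\bigr)+C\delta^2.
\]
Where \(\epsilon t\leq1\), we have \(\zeta''\geq c\epsilon^2\). Where \(\epsilon t\geq1\), we have \(\zeta\geq\arctan2-\arctan1\) and \(|\zeta''|\leq\epsilon^2\). We can therefore fix \(\epsilon\) so that \(c_1\zeta+\beta\zeta''\) has a positive lower bound, and then fix \(\delta\) so that \(\mathcal Q[\bar f]<0\).

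Consider \(f-\bar f\) on \(P_\lambda\cap\{w<\delta\sup\zeta\}\). It is nonpositive on \(\Sigma_\lambda\), and it tends to \(-\infty\) as \(w\to\delta\sup\zeta\). Hence \(f\leq\bar f\). On \(\{w\leq\delta\zeta(1)\}\) this gives \(f\leq Cw\leq C|u_a|\). The same bound holds for \(-f\). Since \(a\) was arbitrary, the lemma follows.
\end{proof}

The rounded parts of \(\Sigma_\lambda\) need not be untrapped. However, \(f\) is now known to be \(O(\lambda^{-1})\) near them, so there is room for a very concave barrier.

\begin{lemma}\label{lem:second-barrier}
For large \(\lambda\) and all \(\tau>0\), every smooth solution of \eqref{eq:jang} satisfies
\[
|f|\leq C\dist(\cdot,\Sigma_\lambda)\qquad\text{on }U_{r_1}\cap P_\lambda.
\]
In particular, \(|df|\leq C\) on \(\Sigma_\lambda\).
\end{lemma}

\begin{proof}
Let \(x\in U_{r_1}\cap P_\lambda\) and \(\rho=\dist(x,\Sigma_\lambda)\). If \(\rho\geq1/\lambda\), then (a) gives \(d(x)\leq\rho+2/\lambda\leq3\rho\), and Lemma~\ref{lem:first-barrier} applies.

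Suppose that \(\rho<1/\lambda\). Let \(\ell\geq0\) be the affine function on \(P_\lambda\) that measures the distance to the tangent hyperplane of \(\Sigma_\lambda\) at a point nearest to \(x\). Then \(\ell(x)=\rho\). On the slab \(P_\lambda\cap\{\ell\leq1/\lambda\}\) we have \(d\leq3/\lambda\), and so \(|f|\leq3C_1/\lambda\). The function
\[
\bar f=4C_1\Bigl(\ell-\frac\lambda4\ell^2\Bigr)
\]
is nonnegative on the slab and equals \(3C_1/\lambda\) on \(\{\ell=1/\lambda\}\). Thus \(f\leq\bar f\) on the boundary of the slab. In \eqref{eq:composition} we now have \(2C_1\leq\phi'\leq4C_1\) and \(\phi''=-2C_1\lambda\). Hence \(\mathcal Q[\bar f]\leq C-c\lambda<0\) for large \(\lambda\). We conclude that \(f(x)\leq\bar f(x)\leq4C_1\rho\), and likewise for \(-f\).
\end{proof}

\subsection{The Dirichlet problem}

The gradient estimates in the next proof follow Schoen--Yau~\cite{SchoenYau}, Korevaar~\cite{Korevaar}, and Eichmair~\cite{Eichmair}. We give the argument because we need its scale-invariant form.

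\begin{proposition}\label{prop:jang}
Let \(U=U_{r_1/2}\). For large \(\lambda\) and all \(\tau>0\), problem \eqref{eq:jang} has a smooth solution, and
\begin{equation}\label{eq:lipschitz}
|f|+|df|\leq C\qquad\text{on }U\cap P_\lambda.
\end{equation}
\end{proposition}

\begin{proof}
Let \(f\) be a smooth solution. The maximum principle gives \(\tau|f|\leq\sup|\tr_gk|\). We identify \((M_\lambda,\hg)\) with the graph of \(f\) in \((M\times\R,g+dt^2)\), and we pull \(k\) back to the product. Let \(\mathbf n\) be the upward unit normal of the graph, and put
\[
v=\langle\mathbf n,\partial_t\rangle=W^{-1},\qquad T=\partial_t-v\,\mathbf n.
\]
The mean curvature of the graph is
\[
\tr_{\hg}h=\tr_gk-k(\mathbf n,\mathbf n)+\tau f,
\]
which is uniformly bounded. Since \(\partial_t\) is parallel, the Jacobi equation reads
\[
\Delta_{\hg}v=-\bigl(|h|_{\hg}^2+\operatorname{Ric}(\mathbf n,\mathbf n)\bigr)v-T(\tr_{\hg}h).
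\]
We have \(\nabla_Tk=-v\nabla_{\mathbf n}k\), \(\nabla_T\mathbf n=\nabla^{\hg}v\), and \(T(f)=1-v^2\). Therefore
\begin{equation}\label{eq:jacobi}
\Delta_{\hg}v\leq Cv+C|dv|_{\hg}-\tau(1-v^2).
\end{equation}

At an interior minimum of \(v\), this gives \(\tau(1-v^2)\leq Cv\). Together with Lemma~\ref{lem:second-barrier}, we obtain a bound for \(\|f\|_{C^1(M_\lambda)}\) that depends on \(\tau\). The same bound holds along the family \(\kappa k\), \(0\leq\kappa\leq1\). For \(\kappa=0\) the zero function is a solution, and the linearized equation always has zeroth-order coefficient \(-\tau<0\). Existence now follows from the continuity method, the H\"older estimates for the gradient, and Schauder theory \cite[Chapters~6, 13, and~17]{GilbargTrudinger}.

It remains to prove \eqref{eq:lipschitz}. Let \(x\in U\) be an interior point of \(P_\lambda\), put \(\rho=\dist(x,\Sigma_\lambda)\), and let \(B\) be the closed Euclidean ball of radius \(\rho\) about \(x\). Then \(B\subset U_{r_1}\cap P_\lambda\). By Lemma~\ref{lem:second-barrier}, \(|f|\leq L\rho\) on \(B\) for a uniform constant \(L\). Define
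\[
\psi(y)=1-\frac{\dist(x,y)^2}{\rho^2}+\frac{f(y)-L\rho}{4L\rho}.
\]
Then \(\psi\leq1\), \(\psi(x)\geq\frac12\), and \(\psi\leq0\) on \(\partial B\). Since the graph has bounded mean curvature, \(|d\psi|_{\hg}\leq C\rho^{-1}\) and \(|\Delta_{\hg}\psi|\leq C\rho^{-2}\). The horizontal part of \(T\) has length at most \(v\), so
\[
T(\psi)\geq\frac{1-v^2}{4L\rho}-\frac{Cv}{\rho}.
\]
Hence there is a uniform \(v_0>0\) such that \(|d\psi|_{\hg}\geq c\rho^{-1}\) wherever \(v\leq v_0\).

For \(K\geq1\), let \(\xi=e^{K\psi}-1\). The function \(\xi/v\) attains a positive maximum over \(B\) at an interior point \(y\). By \eqref{eq:jacobi}, we have \(\Delta_{\hg}\xi\leq C\xi+C|d\xi|_{\hg}\) at \(y\). This gives
\[
K^2|d\psi|_{\hg}^2\leq CK\rho^{-2}\qquad\text{at }y.
\]
For a large uniform \(K\), it follows that \(v(y)>v_0\). Consequently \(v(x)\geq v_0(e^{K/2}-1)/(e^K-1)\), which proves \eqref{eq:lipschitz}.
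\end{proof}

\subsection{The metric \texorpdfstring{\(\hg\)}{g-hat}}

Let \(f\) be the solution from Proposition~\ref{prop:jang}, and set
\[
\omega=\frac{\nabla f}{W},\qquad q=(h-k)(\omega,\cdot).
\]
Let \(\hat\nu\) and \(\hat H\) be the outward unit normal and the mean curvature of \(\Sigma_\lambda\) for \(\hg\). Since \(f\) vanishes on \(\Sigma_\lambda\), the metrics \(g\) and \(\hg\) induce the same metric there. In particular, they give the same value of \(\|d\eta_\lambda\|_{\tr}\).

\begin{lemma}\label{lem:jang-metric}
With \(C_0=1+2\sup|\tr_gk|\), one has
\begin{equation}\label{eq:scalar}
R_{\hg}\geq|h-k|_{\hg}^2+2|q|_{\hg}^2-2\Div_{\hg}q-C_0\tau|f|\qquad\text{in }M_\lambda,
\end{equation}
and
\begin{equation}\label{eq:boundary}
\|d\eta_\lambda\|_{\tr}-\hat H+q(\hat\nu)\leq CV_\lambda\qquad\text{on }\Sigma_\lambda.
\end{equation}
\end{lemma}

\begin{proof}
For an arbitrary function \(f\), with \(\mathcal Q=\mathcal Q[f]\), the Schoen--Yau identity \cite[Section~2]{SchoenYau} (see also \cite{BrayKhuri}) states that
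\[
R_{\hg}=2\bigl(\mu-J(\omega)\bigr)+|h-k|_{\hg}^2+2|q|_{\hg}^2-2\Div_{\hg}q
+\mathcal Q^2+2\mathcal Q\tr_gk+2\,d\mathcal Q(\omega).
\]
The first term is nonnegative by (i), because \(|\omega|<1\). For \(\mathcal Q=\tau f\), the last term equals \(2\tau|df|^2/W\geq0\). This proves \eqref{eq:scalar}.

Along \(\Sigma=\Sigma_\lambda\), write \(\nabla f=p\,\nu\), where \(\nu\) is the outward \(g\)-unit normal. Then \(W=\sqrt{1+p^2}\), and
\[
\hat\nu=\frac\nu W,\qquad\hat H=\frac HW,\qquad\tr_\Sigma h=\frac{pH}{W}.
\]
Since \(\mathcal Q[f]=\tau f=0\) on \(\Sigma\), we have
\[
q(\hat\nu)=p\,(h-k)(\hat\nu,\hat\nu)=-p\tr_\Sigma(h-k).
\]
Therefore
\[
\hat H-q(\hat\nu)=WH-p\tr_\Sigma k.
\]
At a flat point this is nonnegative by (ii), while \(d\eta_\lambda=0\). On \(B_\lambda\) it is at least \(H-C\), because \(|p|\leq C\) and \(H\geq-C\). Both cases give \eqref{eq:boundary}.
\end{proof}

\section{Proof of the main theorem}

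We now solve a Dirac equation on \((M_\lambda,\hg)\). The boundary condition is the one used in \cite{Brendle,Bi}. We write it for the real Clifford-linear spinor bundle, so that all dimensions can be treated at once.

\subsection{A Dirac estimate with a potential}

Let \(\Cl_n=\Cl_n^0\oplus\Cl_n^1\) be the real Clifford algebra of \(\R^n\), with \(v^2=-|v|^2\) and its standard inner product. Let \(S=S^0\oplus S^1\) be the bundle over \((M_\lambda,\hg)\) associated with the action of \(\mathrm{Spin}(n)\) on \(\Cl_n\) by left multiplication. Tangent vectors act on \(S\) from the left, and vectors in \(\R^n\) act from the right. These two actions commute. Both are parallel, skew-adjoint, and odd. The Dirac operator is \(D=\sum_je_j\nabla_{e_j}\). In this subsection and the next, all metric quantities refer to \(\hg\). We fix a unit vector \(N_0\in\R^n\).

\begin{proposition}\label{prop:dirac}
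For every smooth function \(s\geq0\) on \(M_\lambda\), there is a nonzero smooth section \(A\) of \(S^0\) such that
\begin{equation}\label{eq:dirac}
DA+sAN_0=0\quad\text{in }M_\lambda,\qquad\hat\nu A=A\eta_\lambda\quad\text{on }\Sigma_\lambda.
\end{equation}
It satisfies
\begin{equation}\label{eq:dirac-estimate}
\begin{aligned}
&\int_{M_\lambda}|\nabla A|^2+\Bigl(\frac14R_{\hg}+s^2-|ds|\Bigr)|A|^2\\
&\qquad\leq\int_{\Sigma_\lambda}\Bigl(\frac12\|d\eta_\lambda\|_{\tr}-\frac12\hat H+s\Bigr)|A|^2.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The boundary condition reads \(\chi A=A\), where \(\chi A=-\hat\nu A\eta_\lambda\). The map \(\chi\) is a self-adjoint involution of \(S^0\), and it anticommutes with left multiplication by \(\hat\nu e\) for every \(e\in T\Sigma_\lambda\). Hence the boundary problem is elliptic: it is Fredholm and its solutions are smooth \cite{BaerBallmann}. Its index does not depend on \(s\) or on the metric, and it is unchanged under homotopies of \(\eta_\lambda\).

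Suppose first that \(M=P\). Since \(\eta_\lambda\) has degree one, we may compute the index with \(s=0\), the Euclidean metric, and the Gauss map. The problem then becomes \(d+d^*\), acting from even to odd forms, with the absolute boundary condition. Its index is the Euler characteristic of \(P_\lambda\), which is one. For general \(M\), the manifolds \(M_\lambda\) and \(P_\lambda\) agree near their boundary. By the relative index theorem \cite{BaerBallmann}, the two indices differ by a difference of indices of \(D:S^0\to S^1\) on closed spin manifolds. Those indices vanish, because right multiplication by \(N_0\) exchanges the even and odd harmonic sections. So the index is again one, and a nonzero solution exists.

For the estimate, let \(e_1,\ldots,e_{n-1}\) be a local orthonormal frame of \(\Sigma_\lambda\), and put \(\mathcal D=\sum_{j<n}\hat\nu e_j\nabla_{e_j}+\frac12\hat H\). This operator anticommutes with left multiplication by \(\hat\nu\). Hence, as in \cite[Section~2]{Brendle},
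\[
\mathcal D\chi A+\chi\mathcal DA=-\sum_{j<n}e_jA\,d\eta_\lambda(e_j).
\]
We pair this with \(A=\chi A\) and choose the \(e_j\) to be singular vectors of \(d\eta_\lambda\). This yields \(2\langle\mathcal DA,A\rangle\leq\|d\eta_\lambda\|_{\tr}|A|^2\). Since \(|DA|^2=s^2|A|^2\), the integrated Lichnerowicz formula gives
\begin{equation}\label{eq:lichnerowicz}
\int_{M_\lambda}|\nabla A|^2+\Bigl(\frac14R_{\hg}-s^2\Bigr)|A|^2
\leq\frac12\int_{\Sigma_\lambda}\bigl(\|d\eta_\lambda\|_{\tr}-\hat H\bigr)|A|^2.
\end{equation}
Next, define a vector field \(Y\) by \(\langle Y,e\rangle=\langle eA,AN_0\rangle\). Then \(|Y|\leq|A|^2\) and
\[
\Div Y=2\langle DA,AN_0\rangle=-2s|A|^2.
\]
The divergence theorem for \(sY\) gives
\[
2\int_{M_\lambda}s^2|A|^2\leq\int_{M_\lambda}|ds||A|^2+\int_{\Sigma_\lambda}s|A|^2.
\]
Adding this to \eqref{eq:lichnerowicz} proves \eqref{eq:dirac-estimate}.
\end{proof}

\subsection{Absorbing the errors}

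We now choose the parameters. Let \(f_\lambda\) be the solution of \eqref{eq:jang} with \(\tau=C_0^{-1}\lambda^{-3}\), and let \(\hg_\lambda\) and \(h_\lambda\) be the associated tensors. Take
\[
s=\lambda^{-1}\sqrt{1+\lambda^{-2}f_\lambda^2}.
\]
Then \(s=\lambda^{-1}\) on \(\Sigma_\lambda\), and \(s^2\geq2\lambda^{-3}|f_\lambda|\). Since \(|df_\lambda|_{\hg_\lambda}\leq1\), we also have \(|ds|\leq\lambda^{-3}|f_\lambda|\). Thus
\begin{equation}\label{eq:potential}
s^2-|ds|\geq C_0\tau|f_\lambda|.
\end{equation}
Let \(A_\lambda\) be the section given by Proposition~\ref{prop:dirac} for this choice of \(s\).

\begin{lemma}\label{lem:energy}
The sections \(A_\lambda\) can be scaled so that \(\int_{U\cap P_\lambda}|A_\lambda|^2\,dx=1\). After this scaling,
\[
\mathcal E_\lambda:=\int_{M_\lambda}|\nabla A_\lambda|^2+|h_\lambda-k|^2|A_\lambda|^2\longrightarrow0.
\]
\end{lemma}

\begin{proof}
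Write \(A=A_\lambda\). Integration by parts and the Cauchy--Schwarz inequality give
\[
\begin{aligned}
\frac12\int_{M_\lambda}\bigl(|q|^2-\Div q\bigr)|A|^2
&=\int_{M_\lambda}\Bigl(\frac12|q|^2|A|^2+\langle\nabla_{q^\sharp}A,A\rangle\Bigr)-\frac12\int_{\Sigma_\lambda}q(\hat\nu)|A|^2\\
&\geq-\frac12\int_{M_\lambda}|\nabla A|^2-\frac12\int_{\Sigma_\lambda}q(\hat\nu)|A|^2.
\end{aligned}
\]
We insert \eqref{eq:scalar} into \eqref{eq:dirac-estimate} and use this inequality. The capillarity error is absorbed by \eqref{eq:potential}, and the boundary terms are bounded by \eqref{eq:boundary}. The result is
\[
\mathcal E_\lambda\leq C\int_{\Sigma_\lambda}V_\lambda|A|^2.
\]
By \eqref{eq:lipschitz}, the metrics \(\hg_\lambda\) are uniformly equivalent to the Euclidean metric on \(U\cap P_\lambda\). Lemma~\ref{lem:form-small}, applied to \(\varphi=|A|\), and Kato's inequality therefore give
\[
\mathcal E_\lambda\leq C\varepsilon_\lambda\Bigl(\mathcal E_\lambda+\int_{U\cap P_\lambda}|A|^2\,dx\Bigr).
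\]
Take \(\lambda\) so large that \(C\varepsilon_\lambda\leq\frac12\). If \(A\) vanished on \(U\cap P_\lambda\), it would be parallel and hence zero. So the scaling is possible, and then \(\mathcal E_\lambda\leq2C\varepsilon_\lambda\).
\end{proof}

\subsection{The limit near the boundary and rigidity}

We have no uniform control of \(f_\lambda\) outside the collar, so we pass to the limit only on \(U\). Since \(n\geq3\), both \(U\) and \(U\setminus Z\) are simply connected.

\begin{proposition}\label{prop:limit}
There are smooth maps \(f:U\to\R\) and \(X:U\to\R^n\) such that
\[
f|_{\partial P}=0,\qquad\nabla_g^2f=\sqrt{1+|df|_g^2}\;k,\qquad X^*g_{\R^n}=\hg:=g+df\otimes df.
\]
Moreover, \(dX\) sends the outward \(\hg\)-unit normal \(\hat\nu_a\) of \(F_a\) to \(N_a\).
\end{proposition}

\begin{proof}
By \eqref{eq:lipschitz}, equation \eqref{eq:jang} is uniformly elliptic on \(U\cap P_\lambda\). By (b), near each point of \(\partial P\setminus Z\) the domain \(P_\lambda\) agrees with \(P\) for large \(\lambda\). Interior and boundary estimates give a subsequence along which \(f_\lambda\to f\) smoothly on compact subsets of \(U\setminus Z\). The limit has bounded gradient and vanishes on \(\partial P\setminus Z\).

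The domains \(U\cap P_\lambda\) are uniformly bi-Lipschitz to a spherical shell. Lemma~\ref{lem:energy} and the Poincar\'e inequality show that \(|A_\lambda|\) converges in \(L^2\) to a positive constant. We trivialize the spinor bundles over \(U\) by applying the Gram--Schmidt process to the coordinate frame. The connection forms then converge smoothly on compact subsets of \(U\setminus Z\). After passing to a further subsequence, \(A_\lambda\) converges in \(W^{1,2}\) on such subsets to a nonzero section \(A\), which is parallel for \(\hg\). Since \(\mathcal E_\lambda\to0\), the limit of \(h_\lambda\) is \(k\). This is the stated equation for \(f\). Taking traces in the boundary condition of \eqref{eq:dirac}, we obtain
\begin{equation}\label{eq:intertwine}
\hat\nu_aA=AN_a\qquad\text{on }F_a\setminus Z.
\end{equation}

Let \(*\) be the anti-automorphism of \(\Cl_n\) with \(v^*=-v\) for \(v\in\R^n\). Since \(A\) is parallel, \(A^*A\) is a constant element of \(\Cl_n^0\). From \eqref{eq:intertwine} we get \(A^*\hat\nu_a=N_aA^*\), and hence
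\[
N_aA^*A=A^*\hat\nu_aA=A^*AN_a.
\]
The vectors \(N_a\) span \(\R^n\), so \(A^*A\) is central. An even central element is a scalar, so \(A^*A=|A|^2\). We scale \(A\) so that \(A^*A=1\).

For \(v\in\R^n\), the product \(E(v)=AvA^*\) is a parallel section of the Clifford bundle of \(\hg\). By \eqref{eq:intertwine}, \(E(N_a)=\hat\nu_a\) on \(F_a\setminus Z\). Parallel transport preserves the tangent bundle inside the Clifford bundle. Thus every \(E(N_a)\), and therefore every \(E(v)\), is a vector field. Since \(E(v)^2=-|v|^2\), the map \(E\) is a parallel isometry from \(\R^n\) to the tangent spaces. The \(\R^n\)-valued \(1\)-form \(E^{-1}\) is closed, so it equals \(dX\) for some \(X:U\setminus Z\to\R^n\).

Finally, differentiating the equation for \(f\) shows that all derivatives of \(f\) are bounded near \(Z\). Since \(P\) is convex, \(f\) extends smoothly across \(Z\), and so does \(\hg\). The equation \(\nabla_{\hg}^2X=0\) gives the same conclusion for \(X\).
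\end{proof}

\begin{lemma}\label{lem:polytope}
There are constants \(c_a\) such that \(X\) maps a neighborhood of \(\partial P\) in \(P\) diffeomorphically onto a neighborhood of \(\partial P'\) in
\[
P'=\bigcap_a\{y\in\R^n:\langle N_a,y\rangle\leq c_a\}.
\]
It sends \(F_a\) onto the facet of \(P'\) with outward normal \(N_a\).
\end{lemma}

\begin{proof}
Along \(F_a\), the differential of \(\langle N_a,X\rangle\) equals \(\hg(\hat\nu_a,\cdot)\), which is a positive multiple of \(du_a\). So \(\langle N_a,X\rangle\) has a constant value \(c_a\) on \(F_a\). Put \(v_a=\langle N_a,X\rangle-c_a\). Taylor expansion at the nearest point of \(F_a\) and \eqref{eq:hoffman} show that \(v_a\) and \(u_a\) have the same sign at all points of \(P\) close to \(F_a\).

For \(p\in\partial P\), let \(\mathcal C_p\) be the cone defined by the inequalities \(\langle N_a,y\rangle\leq c_a\) for those \(a\) with \(p\in F_a\). It is a translate of the tangent cone of \(P\) at \(p\). Near \(p\), the map \(X\) extends to a diffeomorphism. It sends interior points of \(P\) to interior points of \(\mathcal C_p\), and boundary points to boundary points. The interior of \(\mathcal C_p\) meets each ball about \(X(p)\) in a connected set. Hence \(X\) maps a neighborhood of \(p\) in \(P\) onto a neighborhood of \(X(p)\) in \(\mathcal C_p\).

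We claim that \(v_a<0\) on \(\partial P\setminus F_a\). Let \(p\) be any point at which \(v_a\) attains its maximum over \(\partial P\). Then \(\langle N_a,\cdot\rangle\) attains its maximum over \(\partial\mathcal C_p\) at \(X(p)\). If \(p\in Z\), then \(\mathcal C_p\) is the convex hull of its boundary. So \(\langle N_a,\cdot\rangle\) is nonpositive on the tangent cone of \(P\) at \(p\), which means that \(p\in F_a\). If \(p\) lies in the relative interior of \(F_b\), then \(N_a=\pm N_b\), and \(v_a\) is constant on \(F_b\). By the previous case, the relative boundary of \(F_b\) lies in \(F_a\), and so \(b=a\). This proves the claim.

It follows that \(P'\) coincides with \(\mathcal C_p\) near \(X(p)\). In particular, \(P'\) has nonempty interior. It is compact because it has the same facet normals as \(P\). The map \(X:\partial P\to\partial P'\) is a local homeomorphism between spheres of dimension at least two, and hence a homeomorphism. A locally injective map that is injective on a compact set is injective on a neighborhood of that set. This completes the proof.
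\end{proof}

To reach the interior of \(M\), we use the following case of the rigidity statement in Witten's positive energy theorem \cite{Witten,BeigChrusciel,ChruscielMaerten}. \emph{Let a complete connected spin initial data set of dimension \(n\geq3\) satisfy \(\mu\geq|J|\). Suppose that outside a compact set it coincides with the exterior of a ball in \(\R^n\), with the Euclidean metric and \(k=0\). Then it is isometric to an entire spacelike graph in \(\R^{1,n}\) with second fundamental form \(k\).}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(f\) and \(X\) be as in Proposition~\ref{prop:limit}. The map \((f,X):U\to\R^{1,n}\) induces the metric \(\hg-df\otimes df=g\). Its second fundamental form with respect to the future unit normal is \(\nabla_g^2f/\sqrt{1+|df|_g^2}=k\).

By Lemma~\ref{lem:polytope}, we may regard \(f\) as a smooth function on a neighborhood of \(\partial P'\) in \(P'\). It vanishes on \(\partial P'\), and its Euclidean gradient has length \(|df|_{\hg}<1\). Extend it smoothly across \(\partial P'\). Near \(\partial P'\), the gradient of the extension is bounded by some \(\gamma<1\). Hence \(|f|\leq\gamma\rho\) just outside \(P'\), where \(\rho=\dist(\cdot,P')\). Choose a smooth logarithmic cutoff function \(\vartheta\), with values in \([0,1]\), that equals \(1\) near \(P'\), is supported in a small neighborhood of \(P'\), and satisfies \(\rho|d\vartheta|\leq(1-\gamma)/2\). Then \(\vartheta f\) has gradient of length less than one. Its graph over \(\R^n\setminus P'\) is a spacelike hypersurface that smoothly continues \((f,X)\) and lies in \(\{t=0\}\) outside a compact set.

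Attach this hypersurface to \(M\) along \(\partial P\). We obtain a smooth complete initial data set \(\widetilde M\) that satisfies the dominant energy condition. It is spin, because the gluing takes place along a simply connected collar. By the result quoted above, there is an isometric embedding of \(\widetilde M\) onto an entire spacelike graph in \(\R^{1,n}\), with second fundamental form \(k\). On the connected set formed by the attached hypersurface and a thin collar of \(\partial P\), we now have two embeddings with the same first and second fundamental forms. They differ by an isometry of \(\R^{1,n}\), so we may assume that they agree.

Denote the resulting embedding of \(\widetilde M\) by \((t,X)\). Then \(t=0\) on \(\partial P\). The map \(X:\widetilde M\to\R^n\) is a diffeomorphism that takes \(\widetilde M\setminus M\) onto \(\R^n\setminus P'\), so it takes \(M\) onto \(P'\).

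The Gauss and Codazzi equations give \(\mu=0\) and \(J=0\). Each facet is mapped into an affine subspace of codimension two. Its mean curvature vector therefore vanishes, that is, \(H_{F_a}=\tr_{F_a}k=0\). Finally, let \(a\neq b\). Since \(t\) vanishes on both \(F_a\) and \(F_b\), we have \(dt=0\) on \(F_a\cap F_b\). There \(g=X^*g_{\R^n}\), and hence \(\langle\nu_a,\nu_b\rangle_g=\langle N_a,N_b\rangle\).
\end{proof}

\end{document}
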